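\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HP}{\hat{P}}

\begin{document}

\title[Right inverses and soft maps of probability measures]
{Right inverses and soft maps between spaces of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Radon measures, open maps, soft maps, continuous selections}

\begin{abstract}
We give a short proof of Valov's theorem that an open surjection of
completely metrizable spaces induces a soft map of their spaces of
Radon probability measures. A Hahn--Banach argument shows that the
continuous right inverses of the induced map pass through a dense
subset of each fiber, and Michael's selection theorem then applies.
\end{abstract}
\maketitle

\section{Introduction}

Unless stated otherwise, spaces are metrizable and single-valued maps
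are continuous. A space is called \emph{complete} if it has a
compatible complete metric. We write $C^*(X)$ for the bounded
continuous real functions on $X$, and $\HP(X)$ for the Radon
probability measures on $X$. The topology of $\HP(X)$ is generated by
the functions $\mu\mapsto\mu(\varphi)=\int\varphi\,d\mu$,
$\varphi\in C^*(X)$. A map $f\colon X\to Y$ induces the affine map
\[
\HP(f)\colon\HP(X)\to\HP(Y),\qquad
\HP(f)(\mu)(\psi)=\mu(\psi\circ f),\quad\psi\in C^*(Y).
\]

A map $p\colon M\to N$ is \emph{soft} if it has the following lifting
property: whenever $A$ is closed in a space $Z$, and
$g\colon Z\to N$ and $h\colon A\to M$ satisfy $p\circ h=g|A$, some
extension $\bar h\colon Z\to M$ of $h$ satisfies $p\circ\bar h=g$.
Our purpose is to give a simpler proof of the following result of
Valov \cite[Theorem 1.1]{va}.

\begin{thm}\label{main}
If $X$ and $Y$ are complete and $f\colon X\to Y$ is an open
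surjection, then $\HP(f)$ is soft.
\end{thm}

No separability is assumed, and the proof allows $Z$ to be any
paracompact Hausdorff space.

For Polish spaces the theorem is due to Banakh and Radul \cite{br}.
Valov's proof uses their softness theorem for everywhere locally
invertible maps twice, together with a perfect Milyutin map from a
zero-dimensional space onto $Y$, the zero-dimensional selection
theorem, a pull-back and the barycenter map. A second route is
recorded, with credit to Banakh, in the note added in proof to
\cite{va}: quote from Bogachev and Kolesnikov \cite{bk} that $\HP(f)$
is open, and apply Michael's convex-valued selection theorem
\cite{m1}. The work then lies in the openness theorem. Earlier
versions of it were proved by Ditor and Eifler \cite{de} for compact
spaces, by Eifler \cite{ei} for Polish spaces, and by Banakh
\cite[Proposition 2.10]{b1} for open maps of separable spaces having
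local Borel selections. Banakh's proof, for example, describes a
neighborhood of a measure by finitely many disjoint open sets, cuts
$Y$ into pieces indexed by their subfamilies, and lifts the pieces of
a nearby measure by Borel selections.

We keep the last step of the second route, but quote no openness or
softness theorem for measures. Michael's theorem readily gives one
right inverse of $\HP(f)$ (Lemma~\ref{one}). Our observation is that
the same fact, applied to open subsets of $X$, gives enough right
inverses for their values to be dense in every fiber
(Lemma~\ref{many}). By convexity this can be checked on one test
function at a time. Thus nearby measures need not be decomposed or
estimated, and we use no measurable selections, zero-dimensional
spaces or reduction to the separable case.

Lemma~\ref{one} is known, and is proved here for completeness.
Averaging operators for open maps go back to Michael \cite{m2} (see
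also \cite{rss}), and the passage from a Milyutin map to a right
inverse of $\HP(f)$ is noted in the introduction of \cite{va}.
Lemma~\ref{many} uses two classical ideas: obtaining measures with
prescribed marginals by separation, as in Strassen \cite{st}, and
studying the openness of affine maps through fiberwise suprema, as in
the work of Vesterstr{\o}m \cite{ve} on compact convex sets.

\section{Preliminaries}

Besides the Hahn--Banach and monotone convergence theorems and the
completeness of open subsets of a complete space, we use three
standard facts. The first two concern a single complete space $X$.

\smallskip
\noindent\textbf{(A)} A positive linear functional $\mu$ on $C^*(X)$
with $\mu(1)=1$ is given by a (unique) measure in $\HP(X)$ if and
only if $\mu(\varphi_\alpha)\to0$ for every net in $C^*(X)$ with
$\varphi_\alpha\downarrow0$ pointwise; see \cite{vr}.

\smallskip
\noindent\textbf{(B)} Let $d\le1$ be a compatible complete metric on
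$X$. The Kantorovich--Rubinstein norm
\[
\|\sigma\|=\sup\{\sigma(\varphi):|\varphi|\le1,\ \varphi
\text{ is $1$-Lipschitz}\}
\]
on signed Radon measures induces a compatible complete metric on
$\HP(X)$; see \cite[Sections 8.3 and 8.10]{bo}, or
\cite[Lemma 4.3 and Theorem 4.6]{b2} for the same metric in its
coupling form. We may therefore regard $\HP(X)$ as a closed convex
subset of a Banach space.

\smallskip
A set-valued map $\Phi$ from $Z$ to $E$ is \emph{lower
semi-continuous} if $\{z:\Phi(z)\cap W\ne\varnothing\}$ is open for
each open $W\subset E$. A \emph{selection} of $\Phi$ is a map
$k\colon Z\to E$ with $k(z)\in\Phi(z)$ for all $z$. The third fact is
Michael's theorem
\cite[Theorem $3.2''$ and Propositions 1.4, 2.3, 2.6]{m1}.

\smallskip
\noindent\textbf{(C)} Let $\Phi$ be a lower semi-continuous map from
a paracompact Hausdorff space $Z$ to the non-empty subsets of a
Banach space. Then $z\mapsto\overline{\operatorname{conv}}\,\Phi(z)$
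has a selection. Moreover, each of its selections over a closed
subset of $Z$ extends to a selection over $Z$.

\section{Right inverses and soft maps}

This section contains the proof of Theorem~\ref{main}. In both lemmas
$f\colon X\to Y$ is an open surjection of complete spaces, and $S_f$
is the set of all maps $s\colon\HP(Y)\to\HP(X)$ such that
$\HP(f)\circ s$ is the identity. The set $S_f$ is convex because
$\HP(f)$ is affine.

\begin{lem}\label{one}
The set $S_f$ is non-empty.
\end{lem}

\begin{proof}
Since $f$ is open and the Dirac measure $\delta_x$ depends
continuously on $x$, the map $\Delta(y)=\{\delta_x:f(x)=y\}$ is lower
semi-continuous. By (B) and (C), there is a map $k\colon Y\to\HP(X)$
with $k(y)\in\overline{\operatorname{conv}}\,\Delta(y)$ for all $y$.
Define a positive linear operator $u\colon C^*(X)\to C^*(Y)$ by
$u(\varphi)(y)=k(y)(\varphi)$. For $\psi\in C^*(Y)$, each measure in
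$\Delta(y)$ takes the value $\psi(y)$ at $\psi\circ f$. Hence so does
$k(y)$, that is, $u(\psi\circ f)=\psi$.

Put $s(\nu)=\nu\circ u$ for $\nu\in\HP(Y)$. If
$\varphi_\alpha\downarrow0$, then (A) gives first
$u(\varphi_\alpha)\downarrow0$ and then
$s(\nu)(\varphi_\alpha)\to0$. So $s(\nu)\in\HP(X)$, again by (A).
Each function $\nu\mapsto\nu(u(\varphi))$ is continuous, so $s$ is
continuous. Finally, $s(\nu)(\psi\circ f)=\nu(\psi)$ for all
$\psi\in C^*(Y)$, which means that $s\in S_f$.
\end{proof}

\begin{lem}\label{many}
For each $\nu\in\HP(Y)$, the set $\{s(\nu):s\in S_f\}$ is dense in
the fiber $\HP(f)^{-1}(\nu)$.
\end{lem}

\begin{proof}
Let $\HP(f)(\mu)=\nu$. The set in question is convex. By the
Hahn--Banach theorem in the dual of $C^*(X)$ with its weak$^*$
topology, $\mu$ lies in its closure provided that
\begin{equation}\label{sep}
\sup_{s\in S_f}s(\nu)(\varphi)\ge\mu(\varphi)
\quad\text{for every }\varphi\in C^*(X).
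\end{equation}

Fix $\varphi$ and put $\varphi^*(y)=\sup\{\varphi(x):f(x)=y\}$. This
bounded function is lower semi-continuous, because
$\{\varphi^*>t\}=f(\{\varphi>t\})$ is open for every $t$. Hence there
are $\psi_n\in C^*(Y)$ with $\psi_n<\varphi^*$ and
$\psi_n\uparrow\varphi^*$ pointwise. For instance, with $\rho$ a
compatible metric on $Y$, take the usual Lipschitz approximations
\[
\psi_n(y)=\inf_{y'\in Y}\big(\varphi^*(y')+n\rho(y,y')\big)-\frac1n .
\]

The set $U_n=\{x\in X:\varphi(x)>\psi_n(f(x))\}$ is open, hence
complete, and it meets every fiber of $f$ because $\psi_n<\varphi^*$.
So Lemma~\ref{one} applies to the open surjection
$f|U_n\colon U_n\to Y$. Composing the resulting right inverse with
the map $\HP(U_n)\to\HP(X)$ induced by inclusion, we obtain
$s_n\in S_f$ with $s_n(\nu)(U_n)=1$. Therefore
\[
s_n(\nu)(\varphi)\ge s_n(\nu)(\psi_n\circ f)=\nu(\psi_n)
=\mu(\psi_n\circ f).
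\]
By monotone convergence, the right-hand side tends to
$\int\varphi^*\circ f\,d\mu$. Since $\varphi^*\circ f\ge\varphi$,
this proves \eqref{sep}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Let $A$ be closed in a paracompact Hausdorff space $Z$, and let
$g\colon Z\to\HP(Y)$ and $h\colon A\to\HP(X)$ satisfy
$\HP(f)\circ h=g|A$. The sets $\Phi(z)=\HP(f)^{-1}(g(z))$ are closed
and convex, and they are non-empty by Lemma~\ref{one}. For every open
$W\subset\HP(X)$, Lemma~\ref{many} gives
\[
\{z\in Z:\Phi(z)\cap W\ne\varnothing\}
=\bigcup_{s\in S_f}(s\circ g)^{-1}(W),
\]
which is an open set. Thus $\Phi$ is lower semi-continuous, and $h$
is a selection of $\Phi$ over $A$. By (B) and (C), $h$ extends to a
selection $\bar h\colon Z\to\HP(X)$ of $\Phi$. Then
$\HP(f)\circ\bar h=g$, as required. \qed

\end{document}
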